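\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\p[1]{\langle#1\rangle}
\newcommand\num{\overline}
\newcommand\np{\mathrm{NP}}
\newcommand\nexp{\mathrm{NEXP}}
\newcommand\dio{\mathrm D_}
\newcommand\ex{\mathrm E_}
\newcommand\io{\mathit{IOpen}}
\newcommand\PA{\mathit{PA}}
\DeclareMathOperator\per{per}
\DeclareMathOperator\tow{tow}
\renewcommand\theenumi{(\roman{enumi})}
\renewcommand\labelenumi{\theenumi}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prob}[Thm]{Problem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}

\title{Long division by zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Je\v r\'abek proved that it is $\np$-complete to tell whether a Diophantine equation has a solution in some model
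of Robinson's arithmetic~$Q$, and asked whether the problem remains decidable for arbitrary existential sentences.
We show that it does. The general problem is $\nexp$-complete, and it is $\np$-complete for every fixed number of
equations. Along the way, we correct the axiomatization of the universal fragment of~$Q$. We also prove that
Diophantine satisfiability for $\PA^-$ and for open induction, whose decidability is open, is not elementary
recursive.
\end{abstract}

\section{Introduction}

Hilbert's tenth problem has a version for every theory $T$ of arithmetic: given a Diophantine equation, decide
whether some model of~$T$ contains a solution. For strong theories it is as unsolvable as the original. This follows
for consistent extensions of $I\Delta_0+\exp$ from the formalization of the MRDP theorem by Gaifman and
Dimitracopoulos~\cite{gd}, and Kaye~\cite{kaye1,kaye2} brought the threshold down to~$IU_1^-$. For the theory $\io$
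of open induction, the question goes back to Shepherdson~\cite{sheph} and is still unanswered, although van den
Dries~\cite{vdd} settled the case of two variables.

At the bottom of the scale, Je\v r\'abek~\cite{jer} proved that the problem is $\np$-complete for Robinson's
arithmetic~$Q$. Decidability has since been obtained by Kovalyov~\cite{kov} for induction restricted to equations,
and by Achammer~\cite{ach} for another weakening of open induction.

For~$Q$, treating one equation at a time is a real restriction, as the theory cannot merge equations by summing
squares. The method of~\cite{jer} covers either a single equation, or any number of equations with a numeral on one
side. It does not apply to two unrestricted equations, and \cite[Problem~4.2]{jer} asks whether the following
general problem is decidable for $T=Q$.

\begin{Def}
An \emph{existential sentence} is a sentence $\exists\vec x\,\theta$, where $\theta$ is built by $\land$ and $\lor$
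from equations $t=u$ and disequations $t\ne u$ between terms of the language $\p{0,S,+,\cdot}$. An equation is
\emph{proper} if both of its sides contain a variable. We write $\ex T$ for the set of existential sentences
consistent with~$T$, and $\dio T$ for its subset where $\theta$ is a single equation. The length $|e|$ of an
expression $e$ is its number of symbols.
\end{Def}

We answer the question, and determine the exact complexity (Theorem~\ref{thm:main}):
\emph{$\ex Q$ is $\nexp$-complete, and for each fixed~$k$, its restriction to sentences with at most $k$ proper
equations is $\np$-complete.} No limit is put on disequations, or on equations with a closed side. The cases $k=1$
and $k=0$ contain the main theorem of~\cite{jer} and its variant \cite[Proposition~4.1]{jer}, respectively. One
additional universal quantifier makes the problem undecidable (Proposition~\ref{prop:ea}).

The upper bounds have two ingredients. We first replace large numbers by nonstandard copies of themselves, which
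refines the black-hole models of~\cite{jer}. We then describe the relevant part of a model by a small graph whose
edges stand for long runs of additions. The argument also yields axioms for the universal fragment of~$Q$; the list
given in \cite[Proposition~2.6]{jer} turns out to lack one schema.

The $\nexp$ lower bound rests on the hardness of Diophantine systems over $\N$ with doubly exponentially bounded
unknowns. We do not claim this fact as new, since it can be derived from recent work of Barros, Cadilhac, and
P\'erez~\cite{bcp} on existential Presburger arithmetic with divisibility, together with the bounds of Lechner,
Ouaknine, and Worrell~\cite{low}. We include a direct proof.

The other question in~\cite{jer} is whether $\dio{\PA^-}$ is decidable, where $\PA^-$ is the theory of nonnegative
parts of discretely ordered rings. We do not settle it, but we rule out any algorithm comparable to the one
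for~$Q$ (Theorem~\ref{thm:tower}): \emph{neither $\dio{\PA^-}$ nor $\dio\io$ is elementary recursive.} The best
earlier lower bounds that we know of are $\np$-hardness \cite[Corollary~3.2]{jer}, and the $\nexp$-hardness implicit
in~\cite{bcp}.

\section{Robinson takes on a system}

We keep the numbering of axioms from~\cite{jer}, and add one more schema. As usual, $\num n$ denotes $S^n0$.

\begin{Def}
The axioms of $Q$ are
\begin{gather*}
\text{(Q1) }Sx\ne0,\qquad\text{(Q2) }Sx=Sy\to x=y,\qquad\text{(Q3) }x=0\lor\exists y\,Sy=x,\\
\text{(Q4) }x+0=x,\qquad\text{(Q5) }x+Sy=S(x+y),\\
\text{(Q6) }x\cdot0=0,\qquad\text{(Q7) }x\cdot Sy=x\cdot y+x.
\end{gather*}
The theory $Q_\forall$ results from $Q$ by replacing Q3 with the schemata
\begin{align}
\tag{Q8${}_n$}x+y=\num n&\to\bigvee_{m\le n}y=\num m,\\
\tag{Q9${}_n$}x\cdot y=\num n&\to x=0\lor\bigvee_{m\le n}y=\num m
\end{align}
for $n\in\N$. Let $U$ be $Q_\forall$ together with the following axioms for $p\ge1$:
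\begin{equation}
\tag{Q10${}_p$}S^px=x\land y\ne0\to S^p(x\cdot y)=x\cdot y.
\end{equation}
\end{Def}

We identify $\N$ with the substructure of numerals in any model of~$Q_\forall$, and call its elements standard.
We write $\rho_y$ for the map $x\mapsto x+y$. Thus, $\rho_n=S^n$ for $n\in\N$.

\begin{Lem}\label{lem:basic}
$Q$ proves $U$. In every model of~$Q_\forall$:
\begin{enumerate}
\item\label{b:sum} If $Sx\in\N$, then $x\in\N$. If $x+y\in\N$, then $x,y\in\N$.
\item\label{b:prod} If $x\cdot y\in\N$ and $x,y\ne0$, then $x,y\in\N$.
\item\label{b:iter} $\rho_{S^jy}=S^j\circ\rho_y$ and $x\cdot S^jy=\rho_x^j(x\cdot y)$ for all $j\in\N$.
\end{enumerate}
\end{Lem}
\begin{proof}
The first part of \ref{b:sum} follows from Q1 and Q2. If $x+y\in\N$, then $y\in\N$ by Q8, hence $S^yx\in\N$, and
$x\in\N$. In~\ref{b:prod}, Q9 gives $y\in\N$, and \ref{b:sum} applies to $x\cdot y=x\cdot(y-1)+x$.
Item~\ref{b:iter} is an iteration of Q5 and~Q7.

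That $Q$ proves Q8 and Q9 is \cite[Lemma~2.4]{jer}. For Q10, write $y=Sz$. Then
$S^p(x\cdot y)=S^p(x\cdot z+x)=x\cdot z+S^px=x\cdot y$.
\end{proof}

\begin{Exm}
The new schema is not redundant. On $\N\cup\{\infty,a_0,a_1,\dots\}$, let $S\infty=\infty$ and $Sa_i=a_{i+1}$.
Define $x+y$ and $x\cdot y$ for $y\in\N$ by Q4--Q7. For $y\notin\N$, let them be~$\infty$, with the one exception
$\infty\cdot a_0=a_0$. This is a model of $Q_\forall$ in which Q10${}_1$ fails, so it does not embed in a model
of~$Q$, contrary to \cite[Proposition~2.6]{jer}. The other results of~\cite{jer} are unaffected, as the proposition
is only applied there to models where $S$ has no cycles.
\end{Exm}

\subsection{Nonstandard copies of large numbers}

A solution may involve standard numbers of any size, so our first task is to bound them. Sending all large elements
to a single point would destroy disequations. Instead, we give each of them its own nonstandard copy.

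\begin{Lem}\label{lem:bound}
Let $\varphi=\exists\vec x\,\theta$ be an existential sentence of length~$n$ with proper equations
$e_1,\dots,e_k$. If $\varphi$ holds in a model of~$U$, then $\theta$ is satisfied in a model of~$U$ in such a way
that the value of each subterm is nonstandard or at most~$B$, where
\[\log_2B=n^2\prod_{i=1}^k|e_i|.\]
\end{Lem}
\begin{proof}
Fix $M\vDash U$ and an assignment that satisfies~$\theta$. Start with $b=2^n$, which bounds the values of closed
subterms. As long as some equation $e$ of $\theta$ is true with a standard common value in $(b,b^{|e|}]$, replace
$b$ by $b^{|e|}$. Only proper equations can be used, each at most once. At the end, $b^n\le B$, and no true equation
$e$ of~$\theta$ has its value in $(b,b^{|e|}]$.

Call the elements $0,\dots,b$ of $M$ \emph{small}, and all others \emph{large}. Let
$M'=\N\cup\{a^*:a\in M\text{ is large}\}$, where the $a^*$ are new elements. Define $\pi\colon M'\to M$ and
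$\lambda\colon M\to M'$ by
\[\pi(m)=m\quad(m\in\N),\qquad\pi(a^*)=a,\qquad
\lambda(a)=\begin{cases}a&a\text{ small,}\\a^*&a\text{ large.}\end{cases}\]
The operations of $M'$ are the usual ones on~$\N$. If some argument is starred, we apply $\pi$ to the arguments,
perform the operation in~$M$, and apply $\lambda$ to the result. Then $\pi$ is a homomorphism, and it is injective
both on $\N$ and on the starred elements. By Lemma~\ref{lem:basic}, an operation with a starred argument has a
starred value, unless it is a product with a factor~$0$.

It follows that $M'$ satisfies Q1, Q2, Q8, and~Q9. The two sides of each of Q4--Q7 have the same image
under~$\pi$, so it suffices to check that both are standard or both are starred. This is clear if all arguments are
standard. Otherwise, both sides are starred in Q4 and~Q5, and in Q7 when $x\ne0$. They are $0$ in~Q6, and
$\lambda(0\cdot\pi y)$ in Q7 when $x=0$. The premise of Q10 makes $x$ and $x\cdot y$ starred, hence its conclusion
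is inherited from~$M$. Thus, $M'\vDash U$.

Compose the assignment with~$\lambda$, and let $t^M$ and $t^{M'}$ be the old and new values of a term~$t$. We have
$\pi(t^{M'})=t^M$. If $t^M$ is small, then $t^{M'}=t^M$, since only large elements have starred copies. Moreover,
\[t^{M'}\in\N\implies t^{M'}\le b^{|t|}\]
by induction on~$t$: a standard value of a variable, or of an operation with a starred argument, is at most~$b$,
and in the other cases we use $b\ge2$. This gives the bound~$B$.

True disequations remain true, as $\pi$ is a homomorphism. If an equation of $\theta$ is true in $M$ with
value~$a$, then either $a$ is small, and both sides have value $a$ in~$M'$, or $a\notin\{0,\dots,b^{|e|}\}$ for
this equation~$e$, and both sides have value~$a^*$. Hence $\theta$ holds in~$M'$.
\end{proof}

\subsection{Sketches of models}

Nonstandard elements have some arithmetic of their own. For instance, let $a,b\ge2$. The equations
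$x\cdot\num a=x\cdot\num1$ and $x\cdot\num b=x\cdot\num1$ say that $\rho_x^{a-1}$ and $\rho_x^{b-1}$ fix
$x\cdot\num1$, so they imply $x\cdot\num c=x\cdot\num1$ for $c=1+\gcd(a-1,b-1)$. We therefore have to keep track of
long paths and cycles of the maps~$\rho_x$, as well as cycles of~$S$, without listing their elements.

\begin{Def}
A \emph{frame} is specified by numbers $p_1,\dots,p_r\in\N$. It is the set
\[D=\N\cup D^\circ,\qquad D^\circ=\{\p{c,i}:1\le c\le r,\ i\in\Z/p_c\Z\},\]
with the usual successor on~$\N$, and $S\p{c,i}=\p{c,i+1}$. The elements with the same $c$ form an \emph{orbit},
and we put $\per\p{c,i}=p_c$; infinite orbits have period~$0$. For $y\in D^\circ$, we say that $z$ is
\emph{$y$-periodic} if $z\in D^\circ$ and $S^{\per y}z=z$.

An \emph{arrow} is a tuple $\p{x,y,j,z}$ with \emph{source} $x\in D$, \emph{label} $y\in D^\circ$, \emph{length}
$j\ge1$, and \emph{target} $z\in D^\circ$. It is \emph{short} if $j=1$, and \emph{long} otherwise. An \emph{anchor}
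is a tuple $\p{x,y,z}$ with $x,z\in D$ and $y\in D^\circ$.

Given a set of arrows, each arrow $\p{x,y,j,z}$ provides a \emph{$y$-step} of length $j$ from $x$ to~$z$. A short
arrow also provides an $S^iy$-step of length $1$ from $x$ to $S^iz$ for each $i\in\Z$. For $y\in D^\circ$ and
$j\in\N$, we write $x\to_y^jz$ if some sequence of $y$-steps of total length $j$ leads from $x$ to~$z$. For
$y\in\N$, the same notation means $z=S^{yj}x$.
\end{Def}

The intended meaning of an arrow is $\rho_y^j(x)=z$, and that of an anchor is $x\cdot y=z$.

\begin{Def}\label{def:sketch}
A \emph{sketch} is a frame with finite sets of arrows and anchors such that:
\begin{enumerate}
\item\label{s:per} The target of every arrow with label $y$ is $y$-periodic.
\item\label{s:det} If $\p{x,y,j,z}$ and $\p{x,y',j',z'}$ are distinct arrows, and $y'=S^iy$ with $i\in\Z$, then
either $j=j'=1$ and $z'=S^iz$, or $j,j'\ge2$ and $y\ne y'$.
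\item\label{s:uniq} Distinct anchors with the same first entry have their second entries in different orbits.
\item\label{s:anc} Every anchor $\p{x,y,z}$ satisfies $z\to_x^{\per y}z$. If $x\ne0$, then $z\in D^\circ$, and if
$x\in D^\circ$, then $z$ is $x$-periodic.
\end{enumerate}
The sketch \emph{certifies} $x+y=z$ if $x\to_y^1z$. It certifies $x\cdot y=z$ if either $y\in\N$ and $0\to_x^yz$,
or there is an anchor $\p{x,y_0,z_0}$ such that $y=S^jy_0$ for some $j\in\N$, and $z_0\to_x^jz$ for the least
such~$j$.
\end{Def}

\begin{Lem}\label{lem:sound}
For every sketch, there is a model of~$Q$ that extends $\p{D,0,S}$ and satisfies all certified equalities.
\end{Lem}
\begin{proof}
We enlarge $D$ by the following new elements.
\begin{itemize}
\item An element~$\infty$.
\item A copy $\{y^x:y\in O\}$ of an orbit~$O$, whenever some long arrow has source $x$ and label in~$O$.
\item Elements $w_{\alpha,2},\dots,w_{\alpha,j-1}$ for each long arrow $\alpha=\p{x,y,j,z}$. We also write
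$w_{\alpha,1}=y^x$ and $w_{\alpha,j}=z$.
\item Elements $u_{\beta,1},u_{\beta,2},\dots$ for each anchor $\beta=\p{x,y,z}$ with $x\in D^\circ$. We also write
$u_{\beta,0}=z$.
\end{itemize}
We put $S(y^x)=(Sy)^x$, and let $S$ fix the other new elements. Then $S$ permutes the nonstandard elements, and
Q1--Q3 hold.

\emph{Addition.} Put $x+n=S^nx$ for $n\in\N$. Next, prescribe
\begin{align*}
x+y&=z&&\text{for each short arrow $\p{x,y,1,z}$,}\\
x+y&=y^x&&\text{whenever $y^x$ exists,}\\
w_{\alpha,l}+y&=w_{\alpha,l+1}&&\text{for each long arrow $\alpha=\p{x,y,j,z}$ and $1\le l<j$,}\\
u_{\beta,l+1}+x&=u_{\beta,l}&&\text{for each anchor $\beta=\p{x,y,z}$ with $x\in D^\circ$, and $l\in\N$.}
\end{align*}
Each prescription $a+b=c$ has $b\in D^\circ$, $c\notin\N$, and $S^{\per b}c=c$, by \ref{s:per} and~\ref{s:anc}.
We may therefore extend it to the orbit of $b$ by $a+S^ib=S^ic$ for $i\in\Z$.

There are no conflicts. For $a\in D$, condition~\ref{s:det} says that the arrows with source $a$ and labels in a
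given orbit are either all long, or all short and in agreement. A new element is the left argument of at most one
prescription, because the elements $w_{\alpha,1}$ are pairwise distinct by~\ref{s:det}. Let all remaining sums
be~$\infty$. Now Q4 and Q5 hold, $\infty+x=\infty$ for all~$x$, and $x\to_y^jz$ implies $\rho_y^j(x)=z$.

\emph{Multiplication.} Put $x\cdot n=\rho_x^n(0)$ for $n\in\N$. For each anchor $\beta=\p{x,y,z}$, put
\[x\cdot S^ly=\rho_x^l(z),\qquad l\in\N.\]
If $\per y>0$, this is well defined by~\ref{s:anc}, and covers the orbit of~$y$. If $\per y=0$, complete it for
$l\ge1$ by
\[x\cdot S^{-l}y=\begin{cases}S^{-xl}z&x\in\N,\\u_{\beta,l}&x\in D^\circ.\end{cases}\]
The first clause makes sense, as $x=0$ or $z\in D^\circ$. Different anchors do not interfere by~\ref{s:uniq}. Let
all remaining products be~$\infty$. In every case $x\cdot Sy=\rho_x(x\cdot y)$, hence Q6 and Q7 hold. The certified
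equalities hold by construction.
\end{proof}

\subsection{Extracting a witness}

We now show that any finite part of a model of $U$ is captured by a small sketch.

\begin{Lem}\label{lem:compl}
Let $M\vDash U$, $B\ge2$, and let $A\subseteq M$ be an $m$-element set such that $0\in A$, and all standard elements
of $A$ are at most~$B$. There is a sketch and an injection $a\mapsto\hat a$ of $A$ into its frame, identical on
standard elements, such that for all $a,b,c\in A$:
\begin{itemize}
\item if $Sa=b$, then $S\hat a=\hat b$;
\item if $a+b=c$ or $a\cdot b=c$, the sketch certifies $\hat a+\hat b=\hat c$ or $\hat a\cdot\hat b=\hat c$,
respectively.
\end{itemize}
The sketch has $O(m^2)$ orbits, arrows, and anchors. All numbers needed to write down the sketch and the injection
have $O(m^2\log B)$ bits.
\end{Lem}
\begin{proof}
\emph{The frame.} Since $S$ maps $M\smallsetminus\N$ injectively to itself, we can adjoin formal predecessors so
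that it becomes a permutation of the nonstandard elements. We do not extend $+$ or~$\cdot$ to them.

For nonstandard $a,a'\in A$, let $d(a,a')$ be the least $j\ge1$ such that $S^ja=a'$, or $\infty$ if there is none.
As $d$ takes at most $m^2$ values, there is $H=(8B)^s$ with $0\le s\le m^2$ such that $d$ has no value in
$(H,8BH]$. Choose a maximal set $\{a_1,\dots,a_r\}$ of nonstandard elements of $A$ such that $d(a_c,a_{c'})>H$
whenever $c\ne c'$. Let $p_c=d(a_c,a_c)$ if this is at most~$H$, and $p_c=0$ otherwise. This specifies a
frame~$D$. The map $\pi$ given by $\pi(n)=n$ and $\pi\p{c,i}=S^ia_c$ is well defined and commutes with~$S$.

Write $D[R]=\{\p{c,i}:|i|\le R\}$. We claim that $\pi$ is injective on $\N\cup D[4BH]$. Suppose
$S^ia_c=S^{i'}a_{c'}$, where $-4BH\le i'\le i\le4BH$. If $i=i'$, then $c=c'$. Otherwise
$d(a_c,a_{c'})\le i-i'\le8BH$, hence $d(a_c,a_{c'})\le H$. Thus $c=c'$, and $p_c=d(a_c,a_c)$ divides $i-i'$. This
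proves the claim.

By maximality, each $a\in A$ has a preimage $\hat a\in\N\cup D[H]$. Let $\hat A$ be the set of these preimages. The
claim gives
\begin{equation}\label{eq:lift}
S^i\pi x=\pi z\implies S^ix=z\qquad\text{for $x,z\in\hat A\cap D^\circ$ and $|i|\le3BH$.}
\end{equation}
In particular, the assertion about successors holds.

\emph{The anchors.} For each $x\in\hat A$ and each orbit, consider the elements $y\in\hat A$ of the orbit such that
$\pi x\cdot\pi y\in A$. If there are any, let $y_0=\p{c,i}$ be the one with the least $i\in[-H,H]$. Introduce the
anchor $\p{x,y_0,z_0}$, where $z_0\in\hat A$ and $\pi z_0=\pi x\cdot\pi y_0$. Each $y$ under consideration is
$S^jy_0$ for some $0\le j\le2H$.

Condition~\ref{s:uniq} of Definition~\ref{def:sketch} is clear. If $x\ne0$, then $z_0\in D^\circ$ by
Lemma~\ref{lem:basic}. If $x\in D^\circ$, then $z_0$ is $x$-periodic by Q10 and~\eqref{eq:lift}.

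\emph{The requirements.} It remains to find arrows that obey \ref{s:per} and~\ref{s:det}, and that ensure the
following for $x,y,z\in\hat A$:
\begin{align*}
x&\to_y^1z&&\text{if $\pi x+\pi y=\pi z$,}\\
0&\to_x^yz&&\text{if $y\in\N$ and $\pi x\cdot y=\pi z$,}\\
z_0&\to_x^jz&&\text{if $\p{x,y_0,z_0}$ is an anchor, $y=S^jy_0$ with $j\in\N$ least, and $\pi x\cdot\pi y=\pi z$,}\\
z_0&\to_x^{\per y_0}z_0&&\text{if $\p{x,y_0,z_0}$ is an anchor.}
\end{align*}
There are at most $3m^2$ requirements. Each has the form $u\to_v^jw$, where $u,v,w\in\hat A$, and
$\rho_{\pi v}^j(\pi u)=\pi w$ by Lemma~\ref{lem:basic}. We have $j\le B$ in the second line, and $j\le2H$ in the
others.

The requirements with $j=0$ hold by injectivity. Those with $v\in\N$ hold as well: this is immediate if $u\in\N$,
and otherwise $vj\le2BH$, so that \eqref{eq:lift} applies. In the remaining ones, $v\in D^\circ$ and $j\ge1$, hence
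$w\in D^\circ$. Let $\Gamma_0$ be the set of the corresponding arrows $\p{u,v,j,w}$.

\emph{The arrows.} Call an arrow $\p{x,y,j,z}$ \emph{good} if
\[x\in\hat A\cup D[3H],\quad y,z\in\hat A,\quad j\le2BH,\quad\pi x\in M,\quad\rho_{\pi y}^j(\pi x)=\pi z.\]
Good arrows satisfy~\ref{s:per}. Indeed, $\pi z=a+\pi y$ for some $a\in M$, hence $S^{\per y}$ fixes $\pi z$
by~Q5, and we can use~\eqref{eq:lift}. Consider all sets of at most $3m^2$ good arrows that meet the requirements;
$\Gamma_0$ is one of them. Choose such a set $\Gamma$ with the least sum of lengths. We verify~\ref{s:det}.

Let $\alpha=\p{x,y,j,z}$ and $\alpha'=\p{x,y',j',z'}$ be distinct arrows in~$\Gamma$, where $y'=S^iy$, and without
loss of generality $j\le j'$. By~\ref{s:per}, the choice of $i$ is immaterial, so let $|i|\le2H$, and $i=0$ if
$y=y'$. There is nothing to prove unless $j=1$ or $y=y'$. In either case, $\alpha$ provides a $y'$-step of length
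$j$ from $x$ to $x'=S^iz\in D[3H]$, and Lemma~\ref{lem:basic}~\ref{b:iter} gives
\[\pi x'=\rho_{\pi y'}^j(\pi x).\]
If $j=j'$, then $z'=x'$ by injectivity. For $j=1$, this is what \ref{s:det} demands, and for $j\ge2$, it would mean
$\alpha=\alpha'$. If $j<j'$, replace $\alpha'$ with the good arrow $\p{x',y',j'-j,z'}$. Being long, $\alpha'$
provided only one step, and that step is now a composition of two. The requirements are still met, contradicting
the minimality of~$\Gamma$.

Finally, all periods, coordinates, lengths, and standard entries are bounded by $4BH\le(8B)^{m^2+1}$.
\end{proof}

\begin{Def}
A \emph{witness} for $\exists\vec x\,\theta$ consists of a sketch and a map $v$ from the subterms of~$\theta$ to its
frame, such that:
\begin{itemize}
\item $v(0)=0$ and $v(St)=Sv(t)$, whenever these are subterms;
\item the sketch certifies $v(t)+v(u)=v(t+u)$ and $v(t)\cdot v(u)=v(t\cdot u)$, whenever these are subterms;
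\item $\theta$ is true when each $t=u$ is read as $v(t)=v(u)$.
\end{itemize}
Numbers in a witness are written in binary.
\end{Def}

\begin{Thm}\label{thm:dec}
Let $\varphi$ be an existential sentence of length~$n$ with proper equations $e_1,\dots,e_k$. The following are
equivalent:
\begin{enumerate}
\item\label{t:q} $\varphi$ is consistent with~$Q$.
\item\label{t:u} $\varphi$ is consistent with~$U$.
\item\label{t:w} $\varphi$ has a witness of size at most $(n\prod_i|e_i|)^C$, where $C$ is an absolute constant.
\end{enumerate}
In particular, $\ex Q$ is decidable, and $U$ axiomatizes the universal fragment of~$Q$.
\end{Thm}
\begin{proof}
\ref{t:q} implies \ref{t:u} by Lemma~\ref{lem:basic}. Given~\ref{t:u}, take the solution from
Lemma~\ref{lem:bound}, and apply Lemma~\ref{lem:compl} to the set consisting of $0$ and the values of subterms. This
yields~\ref{t:w}. Given a witness, assign $v(x)$ to each variable $x$ in the model from Lemma~\ref{lem:sound}. By
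induction, each subterm $t$ has value $v(t)$, which proves~\ref{t:q}.

The conditions on a witness are decidable, so \ref{t:w} is a finite search. The equivalence of \ref{t:q}
and~\ref{t:u} says that $Q$ and $U$ prove the same universal sentences.
\end{proof}

\section{Computational complexity}

\subsection{Existential sentences in $Q$}

\begin{Lem}\label{lem:check}
Witnesses can be recognized in polynomial time.
\end{Lem}
\begin{proof}
Conditions \ref{s:per}--\ref{s:uniq} of Definition~\ref{def:sketch} are easy to check. Once they hold, the only
nontrivial task is to test $x\to_y^jz$ for $y\in D^\circ$. By \ref{s:per} and~\ref{s:det}, there is at most one
$y$-step from any given element, and we can compute it. We follow these steps from~$x$, subtracting their lengths
from~$j$. Every step starts at the source of an arrow. Hence after at most as many steps as there are arrows, we
use up~$j$, get stuck, or revisit an element. In the last case, we reduce what is left of $j$ modulo the length of
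the cycle, and finish within one more round.
\end{proof}

For the lower bound, we need short systems of equations that name very long numbers. A \emph{program} is a sequence
of instructions, each of which computes $0$, $1$, or one of
\[a+b,\qquad a\cdot b,\qquad a-b\quad(a\ge b),\qquad\lfloor a/b\rfloor,\ a\bmod b\quad(b>0)\]
from earlier results $a,b$. We turn a program into a system of equations with a variable for each result.
Subtraction is expressed by $c+b=a$. The quotient $q$ and remainder $r$ are expressed by $b\cdot q+r=a$ and
$r+Sd=b$, with a new variable~$d$. By Lemma~\ref{lem:basic} and induction along the program, the only solution of
this system in any model of $Q_\forall$ is the intended standard one.

That such programs can simulate polynomial space was discovered by Bertoni, Mauri, and Sabadini~\cite{bms}. We prove
the version we need. Truth assignments are identified with numbers, $u_l$ being the bit of weight~$2^l$.

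\begin{Lem}\label{lem:bms}
Given a prenex quantified Boolean formula $\psi(u_0,\dots,u_{\mu-1})$, we can construct in polynomial time a
program that computes $\sum_{i<2^\mu}\psi(i)2^i$.
\end{Lem}
\begin{proof}
We may assume that $\psi$ uses only $\neg,\land,\forall$, and that its bound variables are
$u_\mu,\dots,u_{\nu-1}$, the innermost last. Put $L=2^\nu\ge2$. Regard each subformula $\chi$ as a function of
$u_0,\dots,u_{\kappa-1}$, where $\kappa$ is $\nu$ minus the number of quantifiers in~$\chi$, and put
$P_\chi(X)=\sum_{i<2^\kappa}\chi(i)X^i$. By recursion on~$\chi$, we extend a program that has computed some
$X\ge2$ so that it computes $P_\chi(X)$. The lemma is the case $\chi=\psi$, $X=2$.

Repeated squaring gives the powers $X^{2^l}$, and
\[P_{u_j}(X)=X^{2^j}\prod_{l<\nu,\ l\ne j}(1+X^{2^l}),\qquad
P_{\neg\chi}(X)=\prod_{l<\kappa}(1+X^{2^l})-P_\chi(X).\]
For the other two cases, compute $Y=X^{4L}$ and $Z=Y^L$. If $F$ and $G$ are polynomials of degree less than~$L$
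with coefficients $f_i,g_i\in\{0,1\}$, we claim that
\begin{equation}\label{eq:had}
\sum_if_ig_iX^i=\Bigl(\bigl((F(Z)\bmod(Z-Y))\cdot G(Z)\bigr)\bmod(YZ-X)\Bigr)\bmod Y.
\end{equation}
First, $F(Z)\bmod(Z-Y)=F(Y)$, because $F(Y)\le2Y^{L-1}<Z-Y$. Next, $F(Y)G(Z)=\sum_{i,j}f_ig_jY^{i+Lj}$. Write
$i+Lj=(L+1)q_{ij}+r_{ij}$ with $0\le r_{ij}\le L$. Then $q_{ij}<L$, we have $r_{ij}=0$ exactly when $i=j$, and
$q_{ii}=i$. Modulo $YZ-X=Y^{L+1}-X$, the product is congruent to
\[\sum_{i,j}f_ig_jX^{q_{ij}}Y^{r_{ij}}\le L^2X^{L-1}Y^L<Y^{L+1}-X,\]
so this sum is the remainder. Reducing it modulo $Y$ leaves the terms with $i=j$, whose total is less than~$Y$.
This proves~\eqref{eq:had}.

For $\chi\land\chi'$, we recursively compute $P_\chi(Z)$ and $P_{\chi'}(Z)$, and use~\eqref{eq:had}. For
$\forall u_\kappa\,\chi$, we compute $P_\chi(Z)$, and divide it by $Z^{2^\kappa}$. The remainder and the quotient
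are $F(Z)$ and $G(Z)$, where $F$ and $G$ correspond to $\chi$ with $u_\kappa=0$ and $u_\kappa=1$. Again,
\eqref{eq:had} applies. Each subformula is evaluated once, using $O(\nu)$ additional instructions.
\end{proof}

The next proof encodes a choice of bits by a root of a quadratic congruence, following Manders and
Adleman~\cite{ma}.

\begin{Prop}\label{prop:hard}
If $T$ is a consistent extension of~$Q_\forall$, then $\ex T$ is $\nexp$-hard, even for conjunctions of equations.
\end{Prop}
\begin{proof}
Consider an instance of the subset sum problem, asking for $x_i\in\{0,1\}$ such that $\sum_{i=1}^rx_ia_i=s$. Let
$E=2^\ell$ be the least power of two above $r+\sum_ia_i$. Let $m_i$ be the $i$th prime raised to the power~$2\ell$,
and put
\[N=\prod_im_i,\qquad w_i=\lceil a_im_i/E\rceil,\qquad W=\sum_iw_iN/m_i.\]
We have $y^2\equiv y\pmod N$ iff $y$ is congruent to some $x_i\in\{0,1\}$ modulo each~$m_i$. Every choice of
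$\vec x$ arises from some $y<N$. For such a~$y$, we have $yW/N\equiv\sum_ix_iw_i/m_i\pmod1$. Since $m_i\ge E^2$ and
$r<E$, putting $\sigma=\sum_ix_ia_i$ gives
\[\frac\sigma E\le\sum_i\frac{x_iw_i}{m_i}<\frac{\sigma+1}E\le1.\]
Consequently, the instance is solvable iff there are $y,y',q\in\N$ such that
\begin{equation}\label{eq:ss}
y+y'=N,\qquad y\cdot y=y+N\cdot q,\qquad\lfloor E\cdot(yW\bmod N)/N\rfloor=s.
\end{equation}
The numbers $N,W,E,s$ are computable from the instance in polylogarithmic space. Indeed, the primes have
logarithmically many bits, division by $E$ is a shift, $N/m_i=\prod_{j\ne i}m_j$, and iterated sums and products
can be evaluated along a balanced binary tree.

Now take a language in $\nexp$. Its exponentially padded version is in~$\np$, hence logspace reducible to subset
sum (see~\cite{pap}). Thus, an input of length $n$ determines an instance of~\eqref{eq:ss} whose parameters have
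$2^{n^{O(1)}}$ bits, each computable in space~$n^{O(1)}$. By the usual translation of polynomial space into
quantified Boolean formulas~\cite{sm}, and Lemma~\ref{lem:bms}, we can construct programs for $N,W,E,s$ in
time~$n^{O(1)}$.

Output the equations of these programs together with~\eqref{eq:ss}, whose last condition is expressed by four more
instructions. In any model of~$Q_\forall$, the parameters get their intended values. Then $y$, $y'$, $q$, and the
remaining variables are standard by Lemma~\ref{lem:basic}. Hence the system is solvable in a model of $T$ iff it is
solvable in~$\N$.
\end{proof}

\begin{Thm}\label{thm:main}
$\ex Q$ is $\nexp$-complete. For sentences of length $n$ with $k$ proper equations, it can be recognized in
nondeterministic time $\min\{n^{k+1},2^n\}^{O(1)}$. For every fixed $k\ge0$, its restriction to sentences with at
most $k$ proper equations is $\np$-complete.
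\end{Thm}
\begin{proof}
Since $\sum_i|e_i|\le n$, we have $\prod_i|e_i|\le\min\{n^k,2^n\}$. The upper bounds thus follow from
Theorem~\ref{thm:dec} and Lemma~\ref{lem:check}. The general problem is $\nexp$-hard by
Proposition~\ref{prop:hard}. The case $k=0$ is $\np$-hard by \cite[Corollary~3.2]{jer}, which uses equations
$x\cdot x+a\cdot y=b$ with closed terms $a,b$.
\end{proof}

As $\np\ne\nexp$, there is no polynomial-time reduction of systems of equations to single equations over~$Q$.

\subsection{Equations in discretely ordered rings}

Over $\PA^-$, such a reduction does exist. A system of polynomial equations and inequalities in a discretely ordered
ring becomes one equation in its nonnegative part: write each unknown as a difference, add slack variables, sum the
squares, and move negative terms to the other side.

The previous lower bound relied on equations that force an unknown to be standard while allowing it to be large.
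In rings, we can do much better than repeated squaring. The idea resembles the classical congruence that recovers
the index of a solution of Pell's equation (see~\cite{davis}), but it uses a ring that is not integrally closed.

Let $R$ be a discretely ordered ring, and let $p,q\in R$ satisfy $p>0$ and $q^2=p^3$. In the fraction field, put
$\tau=q/p$, so that $\tau^2=p$ and $\tau^3=q$. Then
\[R[\tau]=R+R\tau,\qquad\tau^2R[\tau]=Rp+Rq\subseteq R.\]
Define
\[G=\{\p{w,m}\in R[\tau]^\times\times R:w(1+m\tau)\in R\text{ and }w^{-1}(1-m\tau)\in R\}.\]

\begin{Lem}\label{lem:log}
If $\p{z,1}\in G$, $\p{w,m}\in G$, and $m\in\N$, then $w=\pm z^m$.
\end{Lem}
\begin{proof}
The set $G$ is a group under $\p{w,m}\p{w',m'}=\p{ww',m+m'}$. It contains $\p{1,0}$, it is closed under inverses by
symmetry, and it is closed under products because
\[ww'\bigl(1+(m+m')\tau\bigr)=w(1+m\tau)\cdot w'(1+m'\tau)-mm'ww'\tau^2,\]
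where the last term is in $\tau^2R[\tau]\subseteq R$, and likewise for the inverses. Hence $\p{wz^{-m},0}\in G$,
which means that $wz^{-m}$ is a unit of~$R$. The only units of a discretely ordered ring are~$\pm1$.
\end{proof}

Let $\Sigma_k$ be the following system in unknowns $p,q,m_0,\dots,m_k\in R$ and $z,w_0,\dots,w_{k-1}\in R[\tau]$:
\begin{gather*}
p>0,\qquad q^2=p^3,\qquad\p{z,1}\in G,\qquad2\le z\le3,\qquad m_0=1,\\
\p{w_i,m_i}\in G,\qquad0\le m_{i+1}\le w_i\qquad(i<k).
\end{gather*}
Write each unknown from $R[\tau]$ as $a+bq/p$, introduce unknowns for the inverses and for the elements of $R$ in
the definition of~$G$, and clear denominators. This turns $\Sigma_k$ into $O(k)$ polynomial equations and
inequalities over~$R$, each of bounded size. Put $\tow(0)=1$ and $\tow(k+1)=2^{\tow(k)}$.

\begin{Lem}\label{lem:tower}
Every solution of $\Sigma_k$ in a discretely ordered ring has $m_k\in\N$. On the other hand, $\Sigma_k$ has a
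solution with $m_k=\tow(k)$ in the ring of some model of~$\io$.
\end{Lem}
\begin{proof}
If $m_i\in\N$, then $0\le m_{i+1}\le3^{m_i}$ by Lemma~\ref{lem:log}, hence $m_{i+1}\in\N$. This proves the first
claim.

For the second, fix a transcendental real $\zeta\in(2,3)$, and let $C=\mathbb Q[\zeta,\zeta^{-1}]$. Let $\delta$ be
the derivation of $C$ such that $\delta(\zeta^m)=m\zeta^m$, and $h\colon C\to\mathbb Q$ the homomorphism such that
$h(\zeta)=1$. Order the polynomial ring $C[\tau]$ by the sign of the leading coefficient, and put
\[R=\Bigl\{\sum_if_i\tau^i\in C[\tau]:f_1=\delta f_0,\ h(f_0)\in\Z\Bigr\}.\]
This is a subring by the Leibniz rule. An element of $R$ that does not involve $\tau$ satisfies $\delta f_0=0$, so
it is rational, and it is an integer since $h(f_0)\in\Z$. All other elements are infinite. Thus, $R$ is discretely
ordered.

Take $p=\tau^2$ and $q=\tau^3$. For each $m\in\Z$, both $\zeta^m(1+m\tau)$ and $\zeta^m\tau^2$ are in~$R$, hence
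\[\zeta^m=\zeta^m(1+m\tau)\cdot(1-m\tau)+m^2\zeta^m\tau^2\in R[\tau].\]
Therefore $\p{\zeta^m,m}\in G$ for all $m\in\Z$, and $z=\zeta$, $m_i=\tow(i)$, $w_i=\zeta^{m_i}$ is a solution.

The homomorphism $\sum_if_i\tau^i\mapsto h(f_0)$ maps $R$ onto $\Z$, and its kernel is a $\mathbb Q$-vector space.
Hence $R/mR\simeq\Z/m\Z$ for all $m\ge1$, that is, $R$ is a $\Z$-ring. By a theorem of Wilkie~\cite{wilkie}, every
discretely ordered $\Z$-ring embeds in the ring of a model of~$\io$. The embedding preserves the solution.
\end{proof}

We combine this with the bounded form of the MRDP theorem. For every elementary recursive predicate $P(x,s)$, there
is an integer polynomial $f$ and a constant $c$ such that
\[P(x,s)\iff\exists\vec y\in\N\ f(x,s,\vec y)=0\]
for all $x,s\in\N$, and whenever $P(x,s)$ holds, $\vec y$ can be chosen below the $c$ times iterated exponential of
$x+s$. This follows from the provability of the MRDP theorem in $I\Delta_0+\exp$~\cite{gd}, and Parikh's
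theorem~\cite{parikh} for that theory (see also~\cite{hp}).

\begin{Thm}\label{thm:tower}
Let $\PA^-\subseteq T\subseteq\io$. Every language decidable in time $\tow(n^{O(1)})$ is polynomial-time reducible
to~$\dio T$. In particular, $\dio T$ is not elementary recursive.
\end{Thm}
\begin{proof}
Fix a machine running in time $\tow(n^d)$. Let $P(x,s)$ say that it accepts the string coded by $x$ within $s$
steps, and take $f$ and $c$ as above. Given an input of length~$n$ with code $x<2^{n+1}$, put $k=n^d+n+c+3$, and
consider the system
\[\Sigma_k,\qquad f(x,s,\vec y)=0,\qquad0\le s,\vec y\le m_k\]
with additional unknowns $s,\vec y$. We can convert it to a single equation in polynomial time, writing the constant
$x$ as a term of length $O(n)$.

If it has a solution in a model of~$\PA^-$, then $s$ and $\vec y$ are standard by Lemma~\ref{lem:tower}, hence the
machine accepts. If the machine accepts, then $f(x,s,\vec y)=0$ has a solution in $\N$ bounded by $\tow(k)$. By
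Lemma~\ref{lem:tower}, the whole system is then solvable in a model of~$\io$. The last assertion follows from the
time hierarchy theorem.
\end{proof}

\section{Conclusion}

For~$Q$, decidability extends from a single equation to the whole existential fragment, and it is the number of
proper equations that separates $\np$ from $\nexp$. The result cannot be pushed to the next quantifier prefix,
because multiplication by zero can store an infinite computation.

\begin{Prop}\label{prop:ea}
Consistency with $Q$ is undecidable for sentences $\exists c\,\forall x\,\theta(c,x)$ with $\theta$
quantifier-free.
\end{Prop}
\begin{proof}
It is undecidable whether a two-counter machine halts when started with empty counters~\cite{minsky}. Given such a
machine, represent its state and counters at time $x$ by the terms $g_i(x)=0\cdot\rho_c^{i+1}(x)$, $i=0,1,2$. Let
$\theta$ say that $\vec g(0)$ is the initial configuration, and that if $Sx\ne x$, then $g_0(x)$ is not the halting
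state, and $\vec g(Sx)$ results from $\vec g(x)$ by one step. This needs no quantifiers, as a decrement is expressed
by $Sg_i(Sx)=g_i(x)$. If the machine halts, $Q$ refutes the sentence by following the run.

Otherwise, extend $\N$ by fixed points $\infty$ and $e_{n,i}$ of~$S$, where $n\in\N$ and $i\le2$. Define sums and
products with a standard right argument by Q4--Q7. Put $n+\infty=e_{n,0}$ and $e_{n,i}+\infty=e_{n,i+1}$ for $i<2$,
and let $0\cdot e_{n,i}$ be the $i$th component of the $n$th configuration. Let all other sums and products
be~$\infty$. This is a model of~$Q$, and $c=\infty$ satisfies $\forall x\,\theta$.
\end{proof}

For $\PA^-$ and $\io$, decidability remains open. Each exponential in Lemma~\ref{lem:tower} costs new unknowns, and
we do not know how to iterate the construction within a system of fixed size. This suggests an intermediate
question.

\begin{Prob}
Can one show that $\dio{\PA^-}$ or $\dio\io$ is not primitive recursive?
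\end{Prob}

The system $\Sigma_k$ has no solution in an integrally closed ring, where $\tau\in R$ forces $z=\pm1$. Our argument
therefore leaves the following case untouched.

\begin{Prob}
Is Diophantine satisfiability elementary recursive for the theory of integrally closed models of~$\io$?
\end{Prob}

\end{document}
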